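\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hardy}{\mathcal{H}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Painlev\'e asymptotics via the Marchenko equation]
{Airy and Painlev\'e asymptotics for the mKdV equation \\
via the Marchenko equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short proof of the theorem of Charlier and Lenells that Schwartz
class solutions of the defocusing mKdV equation have a complete expansion in
powers of $t^{-1/3}$ in the Painlev\'e sector. We show that
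$u(x,t)=\epsilon U(\epsilon x,\epsilon)$, where $\epsilon=(3t)^{-1/3}$ and $U$
is smooth on all of $\R^2$. The expansion is the Taylor series of $U$ at
$\epsilon=0$. The same representation identifies the leading Painlev\'e II
term, and gives the Airy formulas that replace it when the reflection
coefficient vanishes at the origin. No steepest descent analysis is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Inverse scattering reduces an integrable evolution equation to a linear
problem, which can be written either as a Riemann--Hilbert (RH) problem or as a
Marchenko integral equation. The first form has been the standard tool for
long-time asymptotics since Deift and Zhou \cite{DZ} introduced nonlinear
steepest descent and applied it to the modified Korteweg--de Vries (mKdV)
equation
\begin{equation}\label{mkdv}
u_t-6u^2u_x+u_{xxx}=0.
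\end{equation}
In the region $|x|\le Mt^{1/3}$, called Sector IV or the Painlev\'e sector,
they found that $(3t)^{1/3}u$ approaches a solution of the Painlev\'e II
equation
\begin{equation}\label{PII}
u_P''=yu_P+2u_P^3,\qquad y=x(3t)^{-1/3}.
\end{equation}

Charlier and Lenells \cite{CL} extended this to an expansion to all orders in
$t^{-1/3}$. They also computed the terms of order $t^{-2/3}$ and $t^{-1}$ when
the reflection coefficient $r(k)$ vanishes at $k=0$. Their proof treats
$x\ge0$ and $x\le0$ separately. In each case it uses an analytic approximation
of $r$ of high order, a local model with polynomial data, and two successive
small-norm expansions. Huang and Zhang \cite{HZ} carried this method over to
the mKdV hierarchy. The $\bar\partial$ method of Chen and Liu \cite{ChenLiu}
gives the leading term for much rougher data.

Here we derive the results of \cite{CL} from the Marchenko equation. Put
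$\epsilon=(3t)^{-1/3}$. After rescaling, the Marchenko kernel is
\begin{equation}\label{Adef}
A(y,\epsilon)=\int_\R g(w)\Ai(y-\epsilon w)\,dw,
\end{equation}
where $g$ is a fixed Schwartz function, the Fourier transform of $ir$. Nothing
singular happens in \eqref{Adef} at $\epsilon=0$. Moreover, the Hankel operator
with this kernel has norm at most $\sup|r|<1$ for all $y$ and $\epsilon$. Hence
the solution of the Marchenko equation is smooth in $\epsilon$, and Taylor's
theorem gives the expansion (Theorem \ref{th1}). If $r(0)=0$, the kernel is
$O(\epsilon)$ and the nonlinear part of the solution is $O(\epsilon^3)$, so the
first three coefficients can be read off from \eqref{Adef} (Theorem \ref{th2}).

The ingredients have a long history. The idea of expanding the Marchenko kernel
in Airy functions in the similarity region is due to Ablowitz and Segur
\cite{AS1,SA}, who used it formally. They also linearized \eqref{PII} by the
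integral equation with Airy kernel \cite{AS2}; see \cite{HM,TW} for rigorous
treatments. Schuur \cite{Schuur} estimated solutions of Marchenko equations
rigorously in regions of the form $x\ge-Mt^{1/3}$, and Hankel operators are used
systematically for KdV in \cite{GR}. The passage between RH problems and Hankel
operators in Lemma \ref{marchenko} is also known, see e.g.\
\cite{Bothner,Krajenbrink}; we prove the version that we need. What we add is
the observation that smoothness at $\epsilon=0$ turns the Ablowitz--Segur
approach into a proof to all orders.

Section \ref{mainsec} contains the statements, Section \ref{RHsec} the
background, and Section \ref{proofsec} the proofs. The Stokes data of the
leading term are identified in Appendix \ref{app}. Apart from classical
analysis, we quote only the RH representations of solutions of \eqref{mkdv} and
\eqref{PII}, which are also the starting point of \cite{CL}.

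\section{Main results}\label{mainsec}
Throughout, $u$ is the solution of \eqref{mkdv} with real initial data
$u_0\in\mathcal S(\R)$, and $r$ is the reflection coefficient of $u_0$,
normalized as in Section \ref{RHsec}. We write $u_P(y;s,0,-s)$ for the solution
of \eqref{PII} with Stokes data $(s,0,-s)$, as defined in Appendix \ref{app}.

\begin{theorem}\label{th1}
There are smooth functions $u_j:\R\to\R$, $j\ge1$, such that for every $M>0$
and every integer $N\ge1$,
\begin{equation}\label{expansion}
u(x,t)=\sum_{j=1}^N\frac{u_j(y)}{t^{j/3}}+O\big(t^{-\frac{N+1}{3}}\big),
\qquad y=\frac{x}{(3t)^{1/3}},
\end{equation}
uniformly for $t\ge1$ and $x\ge-Mt^{1/3}$. The first coefficient is
\begin{equation}\label{u1}
u_1(y)=3^{-1/3}u_P(y;s,0,-s),\qquad s=r(0).
\end{equation}
In particular, this solution of \eqref{PII} is real and smooth on $\R$.
\end{theorem}

\begin{theorem}\label{th2}
If $r(k)=O(k^n)$ as $k\to0$ for an integer $n\ge1$, then
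\begin{equation}\label{ujAiry}
u_j(y)=\frac{i\,r^{(j-1)}(0)}{3^{j/3}(2i)^{j-1}(j-1)!}\Ai^{(j-1)}(y),
\qquad 1\le j\le 3n.
\end{equation}
In particular, $r(0)=0$ implies
\begin{equation}\label{u2u3}
u_1=0,\qquad u_2(y)=\frac{r'(0)}{2\cdot3^{2/3}}\Ai'(y),\qquad
u_3(y)=-\frac{ir''(0)}{24}\,y\Ai(y).
\end{equation}
\end{theorem}

Theorems 1 and 2 of \cite{CL} are obtained by restricting to
$|x|\le Mt^{1/3}$ and taking $n=1$.

\begin{remark}[The value of $s$]
In the arXiv version of \cite{CL} the theorem is printed with $s=ir(0)$, whereas
its proof uses $s=r(0)$. The latter is the correct value: $r(0)$ is purely
imaginary by \eqref{rprops}, and the data $(s,0,-s)$ give a real solution only
for imaginary $s$. The real number $ir(0)$ is the amplitude of the limiting
kernel $A(y,0)=ir(0)\Ai(y)$.
\end{remark}

\begin{remark}[Equations for the coefficients]
Inserting the exact representation \eqref{exact} below into \eqref{mkdv} gives
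$U_{yyy}-yU_y-U-\epsilon U_\epsilon=2(U^3)_y$ for $\epsilon>0$. Since $U$ is
smooth, we may compare Taylor coefficients at $\epsilon=0$. This yields the
hierarchy noted in \cite{CL},
\[
u_j'''-yu_j'-ju_j=2\cdot3^{2/3}\sum_{j_1+j_2+j_3=j+2}
(u_{j_1}u_{j_2}u_{j_3})',\qquad j\ge1.
\]
\end{remark}

\section{Riemann--Hilbert problem}\label{RHsec}
We recall the standard inverse scattering solution of \eqref{mkdv}; see
\cite{BC,DZ}. The reflection coefficient satisfies
\begin{equation}\label{rprops}
r\in\mathcal S(\R),\qquad r(k)=-\overline{r(-k)},\qquad
\rho:=\sup_{k\in\R}|r(k)|<1.
\end{equation}
For each $(x,t)$ there is a unique $2\times2$ matrix function $m(k)$ such that
$m-I$ belongs to the Hardy class $\Hardy$ of the upper and of the lower
half-plane and, a.e.\ on $\R$,
\begin{equation}\label{RH}
m_+=m_-\begin{pmatrix}1-|r|^2&-\bar r e^{-2i(xk+4tk^3)}\\
re^{2i(xk+4tk^3)}&1\end{pmatrix}.
\end{equation}
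The solution of \eqref{mkdv} is
\begin{equation}\label{recover}
u(x,t)=2\lim_{k\to\infty}k\,m_{21}(k).
\end{equation}
We shall take this limit along the negative imaginary axis.

\subsection{Notation}
Contours are oriented from left to right, and the subscripts $+$ and $-$ denote
boundary values from above and from below. We set
\[
R^*(z)=\overline{R(\bar z)},\qquad \theta(y,z)=yz+\tfrac43z^3.
\]
The Airy function is given by
\begin{equation}\label{Airy}
\Ai(y)=\frac1\pi\int_{\R+i}e^{2i\theta(y,z)}dz,
\end{equation}
and the same formula holds with $\R$ in place of $\R+i$ in the sense of tempered
distributions. Each derivative $\Ai^{(n)}(y)$ is $O((1+|y|)^n)$ on $\R$ and
decays faster than any power as $y\to+\infty$; see \cite[Chapter 9]{DLMF}.

We write $\langle\phi,\psi\rangle=\int_0^\infty\phi\psi\,da$, and $\|\cdot\|$
denotes both the norm of $L^2(0,\infty)$ and the operator norm on that space.
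Let $X$ be the Banach space of continuous functions $f:[0,\infty)\to\R$ with
\[
\|f\|_X:=\sup_{a\ge0}\,(1+a)^2|f(a)|<\infty.
\]
Each $f\in X$ defines a Hankel operator on $L^2(0,\infty)$,
\[
(K_f\phi)(a)=\int_0^\infty f(a+b)\phi(b)\,db.
\]
Its Hilbert--Schmidt norm is $(\int_0^\infty af(a)^2da)^{1/2}$, so
$\|K_f\|\le\|f\|_X$. Clearly also $\|f\|\le\|f\|_X$.

\section{Asymptotics in Sector IV}\label{proofsec}

\subsection{The Marchenko equation}
On the open set $\Omega=\{f\in X:\|K_f\|<1\}$ define
\begin{equation}\label{Qdef}
Q(f)=f(0)+\big\langle f,K_f(I-K_f^2)^{-1}f\big\rangle.
\end{equation}
This functional is composed of bounded linear maps, products, and one operator
inversion. It is therefore smooth on $\Omega$. Each of its derivatives is a
finite sum of products of the same kind, and hence is bounded on every set of
the form $\{\|f\|_X\le C,\ \|K_f\|\le\rho\}$. Furthermore,
\begin{equation}\label{cubic}
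|Q(f)-f(0)|\le\frac{\|f\|_X^3}{1-\|K_f\|^2}.
\end{equation}

The next lemma will be applied with $c=0$ to the mKdV equation and with $c=1$ to
Painlev\'e II.

\begin{lemma}[Marchenko formula]\label{marchenko}
Let $c\ge0$, $L=\R+ic$ and $\bar L=\R-ic$. Let $R\in L^1(L)\cap L^2(L)$ be such
that
\begin{equation}\label{fR}
f(a)=\frac i\pi\int_LR(z)e^{2iza}dz,\qquad a\ge0,
\end{equation}
belongs to $\Omega$. Suppose that $\mu$ is in $\Hardy$ on both sides of $L$,
that $\nu-1$ is in $\Hardy$ on both sides of $\bar L$, and that
\begin{equation}\label{jumps}
\mu_+-\mu_-=R\,\nu_+\ \text{ a.e.\ on }L,\qquad
\nu_+-\nu_-=-R^*\mu_-\ \text{ a.e.\ on }\bar L.
\end{equation}
Then $2z\mu(z)\to Q(f)$ as $z\to\infty$ along the negative imaginary axis.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem there are functions $\phi,\psi$ with
$e^{2ca}\phi,\,e^{2ca}\psi\in L^2(0,\infty)$ such that
\begin{align*}
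\mu(z)&=i\int_0^\infty\phi(b)e^{-2izb}db,&&\im z<c,\\
\nu(z)&=1+\int_0^\infty\psi(b)e^{2izb}db,&&\im z>-c.
\end{align*}
Apply the Fourier--Plancherel transform
$h\mapsto\frac1\pi\int_Lh(z)e^{2iza}dz$, $a>0$, to the first relation in
\eqref{jumps}. It sends $\mu_+$ to $0$, $\mu_-$ to $i\phi$, and $R\nu_+$ to
$-i(f+K_f\psi)$. The last assertion follows from \eqref{fR} and Fubini's theorem
if $\psi$ is integrable. It extends to all $\psi\in L^2$ by continuity, for each
fixed $a$, because $R$ and $f$ are square integrable.

In the same way, apply $h\mapsto\frac1\pi\int_{\bar L}h(z)e^{-2iza}dz$, $a>0$,
to the second relation. It sends $\nu_--1$ to $0$ and $\nu_+-1$ to $\psi$. Since
$f$ is real, it sends $R^*$ to $if$, and hence $-R^*\mu_-$ to $K_f\phi$. We have
obtained the Marchenko system
\[
\phi=f+K_f\psi,\qquad \psi=K_f\phi.
\]
Thus $\psi=K_f(I-K_f^2)^{-1}f$. The function
$\phi(a)=f(a)+\langle f(a+\cdot),\psi\rangle$ is bounded and continuous on
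$[0,\infty)$, and $\phi(0)=Q(f)$. Finally, for $z=-i\lambda$,
\[
2z\mu(z)=2\lambda\int_0^\infty\phi(b)e^{-2\lambda b}db\to\phi(0),
\qquad\lambda\to+\infty.\qedhere
\]
\end{proof}

\subsection{The rescaled kernel}
Let $g(w)=\frac i\pi\int_\R r(k)e^{2ikw}dk$. By \eqref{rprops}, $g$ is a real
Schwartz function, and
\begin{equation}\label{ginv}
ir(k)=\int_\R g(w)e^{-2ikw}dw.
\end{equation}
For $(y,\epsilon)\in\R^2$, define $A(y,\epsilon)$ by \eqref{Adef} and put
$f_{y,\epsilon}(a)=A(y+a,\epsilon)$, $a\ge0$.

\begin{lemma}[Properties of the kernel]\label{kernel}
\leavevmode
\begin{enumerate}[$(a)$]
\item The map $(y,\epsilon)\mapsto f_{y,\epsilon}$ is smooth from $\R^2$ to $X$.
For every $M>0$, this map and each of its derivatives are bounded on
$\{y\ge-M,\ |\epsilon|\le M\}$.
\item If $\epsilon\ne0$, then $f_{y,\epsilon}$ is given by \eqref{fR} with
$L=\R$ and $R(z)=r(\epsilon z)e^{2i\theta(y,z)}$.
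\item $\|K_{f_{y,\epsilon}}\|\le\rho$ for all $(y,\epsilon)\in\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $y\ge-M$ and $v\in\R$ we have
\[
|\Ai^{(n)}(y-v)|\le C_{n,M}\frac{(1+|v|)^{n+2}}{(1+|y|)^2}.
\]
Indeed, if $y\ge2|v|$, then $y-v\ge y/2$ and we use the decay of $\Ai^{(n)}$ at
$+\infty$. Otherwise $|y|\le M+2|v|$ and we use its polynomial bound. Since $g$
is a Schwartz function, we may therefore differentiate under the integral sign:
\begin{equation}\label{Aderiv}
\partial_y^j\partial_\epsilon^lA(y,\epsilon)
=\int_\R(-w)^lg(w)\Ai^{(j+l)}(y-\epsilon w)\,dw
=O\big((1+|y|)^{-2}\big),
\end{equation}
uniformly for $y\ge-M$ and $|\epsilon|\le M$. As $1+a\le(1+M)(1+|y+a|)$, each
function $\partial_y^j\partial_\epsilon^lA(y+\cdot,\epsilon)$ is bounded in $X$
on this set. Taylor's formula with second-order remainder shows that these
functions are the derivatives of $f_{y,\epsilon}$ in the norm of $X$.

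$(b)$ We have $A(y,\epsilon)=\int_\R\chi(\xi)\Ai(\xi)\,d\xi$ with the Schwartz
function $\chi(\xi)=|\epsilon|^{-1}g((y-\xi)/\epsilon)$. By \eqref{ginv},
$\int_\R\chi(\xi)e^{2iz\xi}d\xi=ir(\epsilon z)e^{2izy}$. The distributional form
of \eqref{Airy} now gives
\[
A(y,\epsilon)=\frac i\pi\int_\R r(\epsilon z)e^{2i\theta(y,z)}dz.
\]
Replace $y$ by $y+a$.

$(c)$ Let $\phi,\psi\in(L^1\cap L^2)(0,\infty)$ and
$\hat\phi(z)=\int_0^\infty\phi(a)e^{2iza}da$, so that
$\int_\R|\hat\phi|^2dz=\pi\|\phi\|^2$. For $\epsilon\ne0$, part $(b)$ gives
\[
|\langle\psi,K_{f_{y,\epsilon}}\phi\rangle|
=\frac1\pi\bigg|\int_\R R\,\hat\phi\,\hat\psi\,dz\bigg|
\le\rho\,\|\phi\|\,\|\psi\|.
\]
The case $\epsilon=0$ follows by continuity from $(a)$.
\end{proof}

\subsection{Asymptotics of $u$}
By Lemma \ref{kernel} and the properties of $Q$, the real function
\[
U(y,\epsilon):=Q(f_{y,\epsilon})
\]
is smooth on $\R^2$, and each of its derivatives is bounded on
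$\{y\ge-M,\ |\epsilon|\le1\}$. From \eqref{Aderiv} and \eqref{ginv} we also have
\begin{equation}\label{ATaylor}
\partial_\epsilon^lA(y,0)=\frac{i\,r^{(l)}(0)}{(2i)^l}\Ai^{(l)}(y),\qquad l\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $t>0$, $\epsilon=(3t)^{-1/3}$, $y=\epsilon x$ and $k=\epsilon z$. Then
$xk+4tk^3=\theta(y,z)$. Put
\[
\mu(z)=m_{21}(\epsilon z),\qquad\nu(z)=m_{22}(\epsilon z),\qquad
R(z)=r(\epsilon z)e^{2i\theta(y,z)}.
\]
The second row of \eqref{RH} reads
\[
\nu_+=\nu_--\bar R\mu_-,\qquad
\mu_+=(1-|R|^2)\mu_-+R\nu_-=\mu_-+R\nu_+,
\]
which is \eqref{jumps} with $c=0$. By Lemma \ref{kernel}, the function
\eqref{fR} is $f_{y,\epsilon}$ and lies in $\Omega$. Hence Lemma \ref{marchenko}
and \eqref{recover} give the exact representation
\begin{equation}\label{exact}
u(x,t)=\epsilon\,U(y,\epsilon),\qquad x\in\R,\ t>0.
\end{equation}
If $t\ge1$ and $x\ge-Mt^{1/3}$, then $0<\epsilon\le1$ and $y\ge-M$. Taylor's
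theorem in $\epsilon$, with remainder $O(\epsilon^N)$ for $U$, yields
\eqref{expansion} with
\begin{equation}\label{ujdef}
u_j(y)=\frac{\partial_\epsilon^{j-1}U(y,0)}{3^{j/3}(j-1)!}.
\end{equation}
Finally, \eqref{u1} says that $U(y,0)=u_P(y;s,0,-s)$. This is Lemma
\ref{painleve} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix $y$. By \eqref{ATaylor}, the derivatives $\partial_\epsilon^lf_{y,\epsilon}$
vanish at $\epsilon=0$ for $0\le l<n$, so $\|f_{y,\epsilon}\|_X=O(\epsilon^n)$.
Then \eqref{cubic} and Lemma \ref{kernel}$(c)$ give
\[
U(y,\epsilon)=A(y,\epsilon)+O(\epsilon^{3n}),\qquad\epsilon\to0.
\]
We may therefore replace $U$ by $A$ in \eqref{ujdef} for $j\le3n$, and
\eqref{ujAiry} follows from \eqref{ATaylor}. Taking $n=1$ and using
$\Ai''(y)=y\Ai(y)$, we obtain \eqref{u2u3}.
\end{proof}

\appendix
\section{The Painlev\'e II solution}\label{app}

\subsection{Definition by Stokes data}
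Let $\Sigma$ be the union of the closed rays $\arg z=\pi/6$ and $\arg z=5\pi/6$,
and let $\bar\Sigma$ be its mirror image in $\R$. For the Stokes data
$(s,0,-s)$, two of the six rays in the Painlev\'e II RH problem carry no jump.
With the other four oriented from left to right, the problem is to find a
bounded analytic matrix function $m^P$ on $\C\setminus(\Sigma\cup\bar\Sigma)$,
with continuous boundary values away from $0$, such that $m^P=I+O(z^{-1})$ as
$z\to\infty$ and
\begin{equation}\label{RHP}
m^P_+=m^P_-\begin{pmatrix}1&0\\se^{2i\theta(y,z)}&1\end{pmatrix}
\text{ on }\Sigma,\qquad
m^P_+=m^P_-\begin{pmatrix}1&se^{-2i\theta(y,z)}\\0&1\end{pmatrix}
\text{ on }\bar\Sigma.
\end{equation}
This problem has a unique solution for all $y\in\C$ outside a discrete set, and
\[
u_P(y;s,0,-s):=2\lim_{z\to\infty}z\,m^P_{21}(z)
\]
is a meromorphic solution of \eqref{PII}; see \cite[Chapters 3 and 4]{FIKN}. The
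normalization is the one used in \cite{CL}.

\subsection{Identification of the leading term}

\begin{lemma}\label{painleve}
If $s=r(0)$, then $u_P(y;s,0,-s)=U(y,0)$ for all $y\in\R$.
\end{lemma}

\begin{proof}
Fix a real $y$ for which $m^P$ exists. Let $(\mu,\nu)$ be the second row of
$m^P$ and let $R(z)=se^{2i\theta(y,z)}$. Since $\bar s=-s$, we have
$R^*(z)=-se^{-2i\theta(y,z)}$. By \eqref{RHP}, $\mu$ is analytic off $\Sigma$,
$\nu$ is analytic off $\bar\Sigma$, and
\[
\mu_+-\mu_-=R\nu\ \text{ on }\Sigma,\qquad
\nu_+-\nu_-=-R^*\mu\ \text{ on }\bar\Sigma.
\]

We move these jumps to the lines $L=\R+i$ and $\bar L=\R-i$. Let $T$ be the
triangle lying above $\Sigma$ and below $L$, and let $W$ be the union of the two
wedges lying below $\Sigma$ and above $L$. With $\eta=1_W-1_T$, set
\[
\tilde\mu(z)=\mu(z)+\eta(z)R(z)\nu(z),\qquad
\tilde\nu(z)=\nu(z)+\eta(\bar z)R^*(z)\mu(z).
\]
The added terms cancel the jumps on $\Sigma$ and $\bar\Sigma$, and the origin is
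a removable singularity by boundedness. Thus $\tilde\mu$ is analytic off $L$ and
$\tilde\nu$ is analytic off $\bar L$. Since $\tilde\nu=\nu$ in the upper
half-plane and $\tilde\mu=\mu$ in the lower half-plane, the pair
$(\tilde\mu,\tilde\nu)$ satisfies \eqref{jumps} with $c=1$.

For $z=p+iq$ in the closure of $W$ we have $1\le q\le|p|/\sqrt3$, and so
\[
\re\big(2i\theta(y,z)\big)=-q\big(2y+8p^2-\tfrac83q^2\big)\le-q(2y+7p^2).
\]
Hence $R$ decays rapidly at infinity in $W$ and on $L$. It follows that
$R\in L^1(L)\cap L^2(L)$ and $|\tilde\mu|+|\tilde\nu-1|\le C(1+|z|)^{-1}$, which
gives the Hardy class conditions of Lemma \ref{marchenko}. By \eqref{Airy} and
\eqref{ATaylor}, the function \eqref{fR} is
\[
f(a)=is\Ai(y+a)=f_{y,0}(a),
\]
and it lies in $\Omega$ by Lemma \ref{kernel}$(c)$. Lemma \ref{marchenko} now
gives $u_P(y;s,0,-s)=Q(f_{y,0})=U(y,0)$.

This holds for real $y$ outside a discrete set. Since $U(\cdot,0)$ is continuous
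and $u_P$ is meromorphic, $u_P$ has no real poles and the identity holds on all
of $\R$.
\end{proof}

\end{document}
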